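\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\BR}{\mathsf{BR}}
\newcommand{\EL}{\mathsf{EL}}
\newcommand{\AC}{\mathbf{AC}}
\newcommand{\BI}{\mathbf{BI}}
\newcommand{\DC}{\mathbf{DC}}
\newcommand{\MP}{\mathbf{MP}}
\newcommand{\KS}{\mathbf{KS}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\pr}[2]{\ulcorner #1,#2\urcorner}
\newcommand{\rl}[1]{[\![#1]\!]}

\begin{document}

\title{The projective hierarchy need not collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset of Baire space is \emph{(positively) projective} if finitely many projections and co-projections produce it from an open or a closed set. W.~Veldman proved that, intuitionistically, every such set is $\bS^1_2$. His proof uses continuous choice for functions, an axiom that contradicts the unrestricted theory of the creating subject.

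We show that Brouwer's other principles do not yield the collapse. Continuous choice for numbers, bar induction, dependent choice and Markov's Principle are jointly consistent with a \emph{Projective Hierarchy Theorem}: all the inclusions $\bP^1_1\subseteq\bS^1_2\subseteq\bP^1_3\subseteq\bS^1_4\subseteq\cdots$ are proper.

They are even consistent with a \emph{prenex normal form theorem}: every definable subset of Baire space is positively projective, whatever negations and implications occur in its definition. The proof uses a form of function realizability in which an existential statement has to be verified only for a dense set of auxiliary inputs.

The hierarchy may also stop at an arbitrarily high finite level.

Finally, if Kripke's scheme is admitted without restriction, continuous choice for numbers, countable choice and bar induction are consistent both with an infinite hierarchy and with the collapse.
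\end{abstract}

\maketitle

\section{Introduction}

Classically, the diagonal argument shows that Lusin's projective hierarchy is infinite. The argument passes to complements, and is therefore unavailable in intuitionistic descriptive set theory, where sets are built by positive operations. For Borel sets, Veldman found a replacement in Brouwer's Continuity Principle \cite{veldman08}. For projective sets he reached the opposite conclusion: the hierarchy collapses to $\bS^1_2$, see \cite[Chapter 14]{veldman81} and \cite[Section 7]{veldman}.

These two theorems rest on different assumptions. The first needs continuity for choices of \emph{numbers}. The second uses continuity for choices of \emph{functions}, the axiom $\AC_{1,1}$, which Myhill \cite{myhill} proposed to give up because it conflicts with the creating subject. It is natural to ask whether the collapse survives without this axiom, or whether Brouwer's principles leave room for a projective hierarchy after all. We prove that they leave room for an infinite hierarchy, and indeed for one that exhausts the definable sets.

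Subsection \ref{SS:axioms} fixes the axioms, Subsection \ref{SS:projective} describes the projective classes, and Subsection \ref{SS:results} surveys the results.

\subsection{The language and the axioms}\label{SS:axioms}

\subsubsection{Sequences and continuous functions}
We use the notation of \cite{veldman}. Latin letters range over $\omega$ and Greek letters over $\N=\omega^\omega$. Natural numbers code finite sequences bijectively, $\ast$ is concatenation, $\overline\alpha n$ is the initial segment of $\alpha$ of length $n$, and $\underline0$ is the zero sequence. We write $s\sqsubseteq t$ and $s\sqsubset\alpha$ for `is an initial segment of'. The pairing $\pr\alpha\beta$ is formed coordinatewise and has inverses $\gamma\mapsto\gamma_I$ and $\gamma\mapsto\gamma_{II}$. The $n$-th subsequence of $\alpha$ is given by $\alpha^n(m)=\alpha(\langle n\rangle\ast m)$.

We write $\varphi:\alpha\mapsto m$ if the first nonzero term of $\varphi(\overline\alpha0),\varphi(\overline\alpha1),\ldots$ exists and equals $m+1$. We write $\varphi|\alpha=\beta$ if $\forall i[\varphi^i:\alpha\mapsto\beta(i)]$. A statement such as $\varphi|\alpha\in P$ includes the claim that $\varphi|\alpha$ is defined. A finite sequence $s$ \emph{determines} $(\varphi|\alpha)(i)$ if $\varphi^i(t)\ne0$ for some $t\sqsubseteq s$.

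\subsubsection{Brouwer's principles}
Our base is the two-sorted intuitionistic system $\EL$ of \cite{tvd}. Prime formulas are equations between numerical terms, $\neg A$ is $A\to0=1$, and disjunction is defined by means of a number quantifier. Sets are given by formulas, and all schemes admit parameters. The theory $\BR$ consists of $\EL$ and the following.
\begin{quote}
$\AC_{0,1}$: $\forall n\exists\beta A(n,\beta)\to\exists\gamma\forall nA(n,\gamma^n)$.

\smallskip
$\AC_{1,0}$: $\forall\alpha\exists nA(\alpha,n)\to\exists\varphi\forall\alpha\exists n[\varphi:\alpha\mapsto n\wedge A(\alpha,n)]$.

\smallskip
$\BI$: If $\forall\alpha\exists nC(\overline\alpha n)$, and $C$ is \emph{monotone}, $\forall s\forall m[C(s)\to C(s\ast\langle m\rangle)]$, and \emph{inductive}, $\forall s[\forall mC(s\ast\langle m\rangle)\to C(s)]$, then $C(\langle\,\rangle)$.
\end{quote}
As is well known, $\BR$ proves the Fan Theorem, and proves the Continuity Principle and $\AC_{1,0}$ for every spread \cite{kv}. It also covers the stumps of \cite{veldman}, if these are defined as the characteristic functions of monotone bars. Induction on stumps then follows from $\BI$. For Brouwer's Thesis, apply $\AC_{1,0}$ to a bar, and take the stump of those $s$ on which the resulting $\varphi$ has already produced a value not exceeding the length of $s$.

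\subsubsection{Further principles}
We also consider dependent choice, Markov's Principle, Kripke's scheme and continuous choice for functions.
\begin{quote}
$\DC$: If $\forall\alpha[A(\alpha)\to\exists\beta[A(\beta)\wedge B(\alpha,\beta)]]$, then\\ $\forall\alpha[A(\alpha)\to\exists\gamma[\gamma^0=\alpha\wedge\forall n[A(\gamma^n)\wedge B(\gamma^n,\gamma^{n+1})]]]$.

\smallskip
$\MP$: $\neg\neg\exists n[\alpha(n)\neq0]\to\exists n[\alpha(n)\ne0]$.

\smallskip
$\KS$: $\exists\beta[A\leftrightarrow\exists n[\beta(n)\ne0]]$.

\smallskip
$\AC_{1,1}$: $\forall\alpha\exists\beta A(\alpha,\beta)\to\exists\varphi\forall\alpha\exists\beta[\varphi|\alpha=\beta\wedge A(\alpha,\beta)]$.
\end{quote}
$\DC$ implies $\AC_{0,1}$. We write $\KS^-$ for $\KS$ restricted to formulas without free sequence variables. The axioms of \cite{veldman} amount to $\BR+\KS^-+\AC_{1,1}$.

\subsection{Projective sets}\label{SS:projective}

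\subsubsection{The intuitionistic classes}
The open sets are the sets $\{\alpha\mid\exists m[\beta(\overline\alpha m)\ne0]\}$ and the closed sets are the sets $\{\alpha\mid\forall m[\beta(\overline\alpha m)=0]\}$. The \emph{projection} and the \emph{co-projection} of $\mathcal X$ are
\[Ex(\mathcal X)=\{\alpha\mid\exists\gamma[\pr\alpha\gamma\in\mathcal X]\},\qquad Un(\mathcal X)=\{\alpha\mid\forall\gamma[\pr\alpha\gamma\in\mathcal X]\}.\]
The \emph{analytic} or $\bS^1_1$ sets are the projections of closed sets, and the \emph{co-analytic} or $\bP^1_1$ sets are the co-projections of open sets. Further, $\bS^1_{n+1}=Ex(\bP^1_n)$ and $\bP^1_{n+1}=Un(\bS^1_n)$. One half of these classes will be especially important.

\begin{definition}
Let $K_0(\beta,\alpha)$ be the formula $\exists m[\beta(\overline\alpha m)\ne0]$. For $n>0$, let $K_n(\beta,\alpha)$ be
\[\forall\gamma K_{n-1}(\beta,\pr\alpha\gamma)\ \text{ if $n$ is odd},\qquad\exists\gamma K_{n-1}(\beta,\pr\alpha\gamma)\ \text{ if $n$ is even}.\]
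$\K_n$ is the class of the sets $\{\alpha\mid K_n(\beta,\alpha)\}$.
\end{definition}

Thus $\K_1,\K_2,\K_3,\K_4,\ldots$ are $\bP^1_1,\bS^1_2,\bP^1_3,\bS^1_4,\ldots$. The inclusion $\K_m\subseteq\K_n$ is the sentence $\forall\beta\exists\delta\forall\alpha[K_m(\beta,\alpha)\leftrightarrow K_n(\delta,\alpha)]$. Each class is closed, by recoding, under rearranging variables and under fixing a variable as a parameter.

\begin{lemma}[in $\EL$]\label{L:chain}\hfill
\begin{enumerate}[\upshape(i)]
\item $\K_n\subseteq\K_{n+1}$, and every projective set belongs to some $\K_n$.
\item If $n\ge1$ and $\K_{n+1}\subseteq\K_n$, then $\K_m\subseteq\K_n$ for every $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion is obtained by adding a dummy quantifier. Closed sets are in $\K_1$, because $\forall m$ may be replaced by $\forall\gamma$ with $m=\gamma(0)$. For $n\ge1$, one of the operations $Ex$, $Un$ preserves $\K_n$, by contraction of quantifiers, and the other leads to $\K_{n+1}$. Both statements follow.
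\end{proof}

\subsubsection{The classical classes}\label{SSS:classical}
Our consistency proofs are carried out in classical set theory. There, let $\Gamma_n$ consist of the sets $\{\alpha\mid K_n(\rho,\alpha)\text{ is true}\}$ with $\rho$ primitive recursive. So $\Gamma_n$ is the lightface class $\Pi^1_n$ for odd $n$, and $\Sigma^1_n$ for even $n>0$.

We use the following standard facts \cite[Chapter 3]{ynm}. Every set definable without parameters in second-order arithmetic is in some $\Gamma_n$. The members of $\Gamma_n$ and their complements are in $\Gamma_{n+1}$. For $n\ge1$, $\Gamma_n$ is closed under $\wedge$, $\vee$, both number quantifiers, and preimages under partial recursive functionals.

The next observation is used in both of our models of an infinite hierarchy. We write $T_\alpha$ for $\{\gamma\mid\pr\alpha\gamma\in T\}$.

\begin{lemma}\label{L:list}
Let $n\ge2$ be even and $S\in\Gamma_n$. There is $T\in\Gamma_{n-1}$ such that $S=Ex(T)$ and:
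\begin{enumerate}[\upshape(i)]
\item for each $\alpha\in S$, the set $T_\alpha$ is dense in $\N$;
\item for each countable $S'\subseteq S$, the sets $T_\alpha$ with $\alpha\in S'$ have a common point.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $S=Ex(T')$ with $T'\in\Gamma_{n-1}$, and put $T=\{\pr\alpha\gamma\mid\exists i[\pr\alpha{\gamma^i}\in T']\}$. An initial segment of $\gamma$ restricts only finitely many of the $\gamma^i$, which gives (i). For (ii), let the $\gamma^i$ list a witness for each member of $S'$.
\end{proof}

\subsection{The main results}\label{SS:results}
In Section \ref{S:second} we see how much of the collapse remains without $\AC_{1,1}$. The theory $\BR+\DC$ proves continuous choice for analytic relations. Hence $\bP^1_2\subseteq\bS^1_2$, and from that level on the two-sided hierarchy reduces to the single chain $\K_2\subseteq\K_3\subseteq\cdots$.

In Section \ref{S:real} we introduce \emph{realizability with dense advice} and prove it sound for $\BR+\DC+\MP+\KS^-$. Section \ref{S:hier} contains the principal result.
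\begin{quote}
\emph{The theory $\BR+\DC+\MP+\KS^-$ is consistent with all of the following statements together. Every formula is equivalent to a prenex formula, so every definable set is projective. For each even $n\ge2$, the complement of a $\bS^1_n$ set is $\bP^1_{n+1}$. For each $n\ge1$, $\neg(\K_{n+1}\subseteq\K_n)$.}
\end{quote}
In particular, if $\AC_{1,1}$ is removed from the axioms of \cite{veldman}, no collapse at any level can be proved.

In Section \ref{S:finite} we show that, for each even $n\ge2$, the same theory is consistent with the statement that all projective sets are $\bS^1_{n+2}$ but not all are $\bS^1_n$.

In Section \ref{S:ks} we take Myhill's position and admit $\KS$ in full. The theory $\BR+\KS$ turns out to be consistent with an infinite hierarchy, and also with the collapse to $\bS^1_2$.

Models of $\KS$ with continuity for numbers, such as Krol's \cite{krol}, already show that $\AC_{1,1}$ is a genuinely additional axiom. This does not settle our question. The collapse needs $\AC_{1,1}$ only for co-analytic relations, and we shall see that this instance is compatible with $\KS$.

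\section{The second level}\label{S:second}

In this Section we argue intuitionistically, in $\BR+\DC$.

\subsection{Continuous choice for analytic relations}

\begin{theorem}\label{T:analyticchoice}
Let $\mathcal X$ be analytic. If $\forall\alpha\exists\delta[\pr\alpha\delta\in\mathcal X]$, then $\exists\varphi\forall\alpha[\pr\alpha{\varphi|\alpha}\in\mathcal X]$.
\end{theorem}

\begin{proof}
By pairing $\delta$ with a witness for membership of $\mathcal X$, we may assume that $\mathcal X$ is closed. Call $\psi$ \emph{$n$-fitting} if
\[\forall\alpha\exists\delta[\pr\alpha\delta\in\mathcal X\wedge\forall i<n[\psi^i:\alpha\mapsto\delta(i)]].\]
Every sequence is $0$-fitting. If $\psi$ is $n$-fitting, then for each $\alpha$ there is $m$ such that some $\delta$ as displayed has $\delta(n)=m$. Apply $\AC_{1,0}$, and replace $\psi^n$ by the resulting code. This gives an $(n+1)$-fitting sequence.

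By $\DC$ there are $\psi_0,\psi_1,\ldots$ such that $\psi_n$ is $n$-fitting and $(\psi_{n+1})^i=(\psi_n)^i$ for $i<n$. Put $\varphi^i=(\psi_{i+1})^i$. For each $\alpha$, the sequence $\varphi|\alpha$ is defined, and every initial segment of $\pr\alpha{\varphi|\alpha}$ extends to an element of $\mathcal X$. As $\mathcal X$ is closed, $\pr\alpha{\varphi|\alpha}\in\mathcal X$.
\end{proof}

\subsection{A single chain}

\begin{theorem}\label{T:chain}\hfill
\begin{enumerate}[\upshape(i)]
\item $\bP^1_2\subseteq\bS^1_2$.
\item For each $k\ge1$, $\bS^1_{2k+1}=\bS^1_{2k}$ and $\bP^1_{2k+2}=\bP^1_{2k+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\mathcal X=Un(Ex(\mathcal F))$, where $\mathcal F$ is the closed set with code $\beta$. By Theorem \ref{T:analyticchoice}, $\alpha\in\mathcal X$ if and only if there is $\varphi$ such that $\pr{\pr\alpha\gamma}{\varphi|\gamma}\in\mathcal F$ for all $\gamma$. This condition on $\varphi$ says: for all $\gamma$ and $n$ there is $m$ such that $\overline\gamma m$ determines the first $n$ values of $\varphi|\gamma$, and $\beta$ vanishes at the resulting initial segment of $\pr{\pr\alpha\gamma}{\varphi|\gamma}$. It is co-analytic in $\alpha,\varphi$. So $\mathcal X$ is $\bS^1_2$.

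(ii) We have $\bP^1_1\subseteq\bP^1_2\subseteq\bS^1_2$. Applying $Ex$ gives $\bS^1_3=\bS^1_2$. Now apply $Un$ and $Ex$ alternately.
\end{proof}

The calculation in (i) is Veldman's. As he shows in \cite[Section 7.2]{veldman}, it also yields $\bP^1_3\subseteq\bS^1_2$, and so the full collapse, once continuous choice is available for \emph{co-analytic} relations. We shall see that this further step cannot be made in $\BR+\DC$.

\section{Realizability with dense advice}\label{S:real}

From now on we reason classically about intuitionistic theories.

We modify the function realizability of Kleene \cite{kv} in one clause. Such modifications go back to Lifschitz realizability, and they correspond to local operators on a realizability topos, see \cite{oosten} and \cite{kihara}. For computation with advice, see \cite{bbp}. Brattka, Hendtlass and Kreuzer \cite{bhk} observed that problems with dense sets of solutions cannot help in making a binary choice. The same phenomenon underlies Lemma \ref{L:D}(iii) below.

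\subsection{The operator $\D$}
A \emph{functional} is a partial recursive functional with values in $\N$. For a functional $F$, Kleene's $\Lambda\xi.F(\xi,\vec x)$ is a sequence, primitive recursive in $\vec x$, such that $(\Lambda\xi.F(\xi,\vec x))|\xi=F(\xi,\vec x)$ whenever the right side is defined. The phrase `one computes' will mean: by a functional that does not depend on the sets mentioned.

\begin{definition}
For $P,Q\subseteq\N$ we define
\begin{align*}
P\Rightarrow Q&:=\{\psi\mid\psi|\xi\in Q\text{ for all }\xi\in P\},\\
\D(P)&:=\{\varphi\mid\text{the set }\{\varepsilon\mid\varphi|\varepsilon\in P\}\text{ is dense in }\N\}.
\end{align*}
\end{definition}

We think of $\varepsilon$ as \emph{advice} given to $\varphi$. The set of good advice need not be comeagre. It may be countable, and there may be no way to compute a member of it.

\begin{lemma}\label{L:D}\hfill
\begin{enumerate}[\upshape(i)]
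\item $\D(\emptyset)=\emptyset$. From $\xi\in P$ one computes an element $u(\xi)$ of $\D(P)$.
\item From $\varphi\in\D(P)$ and $\psi\in(P\Rightarrow\D(Q))$ one computes an element of $\D(Q)$.
\item From $\varphi\in\D(\{\langle n\rangle\ast\xi\mid n\in\omega,\ \xi\in P_n\})$ one computes a number $n$ and an element of $\D(P_n)$.
\item Let $R\subseteq\N\times\N$, and suppose that $\psi|\xi\in\D(\{\eta\in P\mid\xi R\eta\})$ for all $\xi\in P$. From $\psi$ and $\xi\in P$ one computes an element of
\[\D(\{\gamma\mid\gamma^0=\xi\wedge\forall n[\gamma^n\in P\wedge\gamma^nR\gamma^{n+1}]\}).\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The empty set is not dense. Put $u(\xi)=\Lambda\varepsilon.\xi$.

(ii) Take $\Lambda\varepsilon.\,(\psi|(\varphi|\varepsilon_I))|\varepsilon_{II}$. Given two nonempty open sets, first choose $\varepsilon_I$ in the one such that $\xi:=\varphi|\varepsilon_I\in P$. Then choose $\varepsilon_{II}$ in the other such that $(\psi|\xi)|\varepsilon_{II}\in Q$. So the good advice is dense.

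(iii) As $\varphi|\varepsilon$ is defined for some $\varepsilon$, a search finds $s$ that determines the first value of $\varphi|\varepsilon$, say to be $n$. For densely many $\varepsilon$, the sequence $\varphi|(s\ast\varepsilon)$ lies in the given set, and is then of the form $\langle n\rangle\ast\xi$ with $\xi\in P_n$. Take $\Lambda\varepsilon.\xi$.

(iv) Take $\Lambda\varepsilon.\gamma$, where $\gamma(0)=0$, $\gamma^0=\xi$ and $\gamma^{n+1}=(\psi|\gamma^n)|\varepsilon^n$. A basic open set prescribes at most $\varepsilon(0)$ and finitely many values of each $\varepsilon^n$. Respecting these prescriptions, choose $\varepsilon^0,\varepsilon^1,\ldots$ successively so that $\gamma^{n+1}\in P$ and $\gamma^nR\gamma^{n+1}$.
\end{proof}

By (i) and (ii), a functional that takes $P$ into $Q$, possibly with parameters, yields one that takes $\D(P)$ into $\D(Q)$. We call this \emph{applying the functional under $\D$}. By (ii), one also computes an element of $\D(P)$ from an element of $\D(\D(P))$.

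\subsection{Realizers}

\begin{definition}\label{D:real}
For each formula $A$, with values assigned to its free variables, we define the set $\rl A\subseteq\N$ of its \emph{realizers}:
\begin{align*}
\rl{t=t'}&:=\N\text{ if the equation is true, and }\emptyset\text{ otherwise},\\
\rl{A\wedge B}&:=\{\pr\xi\eta\mid\xi\in\rl A,\ \eta\in\rl B\},\\
\rl{A\to B}&:=\rl A\Rightarrow\rl B,\\
\rl{\forall nA(n)}&:=\{\varphi\mid\varphi^n\in\rl{A(n)}\text{ for all }n\},\\
\rl{\exists nA(n)}&:=\{\langle n\rangle\ast\xi\mid n\in\omega,\ \xi\in\rl{A(n)}\},\\
\rl{\forall\alpha A(\alpha)}&:=\{\varphi\mid\varphi|\alpha\in\rl{A(\alpha)}\text{ for all }\alpha\},\\
\rl{\exists\alpha A(\alpha)}&:=\D(\{\pr\alpha\xi\mid\alpha\in\N,\ \xi\in\rl{A(\alpha)}\}).
\end{align*}
A formula is \emph{valid} if its universal closure has a realizer.
\end{definition}

Up to coding, only the last clause differs from Kleene's. Realizers need not be recursive. Note that $\rl{\neg A}$ is $\N$ if $\rl A=\emptyset$, and is empty otherwise.

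\begin{lemma}\label{L:absorb}
For each formula $A$ there is a functional $r_A$ that takes $\D(\rl A)$ into $\rl A$, for all values of the free variables of $A$.
\end{lemma}

\begin{proof}
We use induction on $A$. Let $\varphi\in\D(\rl A)$.

If $A$ is prime, then $\rl A\ne\emptyset$ by Lemma \ref{L:D}(i), and we take $\underline0$.

If $A$ is $B\wedge C$, apply the two projections under $\D$, and then $r_B$ and $r_C$.

If $A$ is $B\to C$, let $\xi\in\rl B$. Applying $\psi\mapsto\psi|\xi$ under $\D$ to $\varphi$ gives an element $\chi$ of $\D(\rl C)$. Take $\Lambda\xi.r_C(\chi)$. The two universal quantifiers are treated in the same way, using $\psi\mapsto\psi^n$ and $\psi\mapsto\psi|\alpha$.

If $A$ is $\exists nB(n)$, Lemma \ref{L:D}(iii) gives $n$ and $\chi\in\D(\rl{B(n)})$. Take $\langle n\rangle\ast r_B(\chi)$.

If $A$ is $\exists\alpha B(\alpha)$, use the passage from $\D(\D(P))$ to $\D(P)$.
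\end{proof}

\subsection{Brouwer's principles are valid}

\begin{theorem}\label{T:sound}
The valid formulas are closed under intuitionistic deduction and include the axioms of $\BR+\DC+\MP+\KS^-$. The formula $0=1$ is not valid.
\end{theorem}

\begin{proof}
The last statement is clear.

\emph{Logic and arithmetic.} For the postulates that do not display a quantifier $\exists\alpha$, Kleene's verification \cite[\S9]{kv} applies unchanged, since it uses nothing about the realizers of the constituent formulas. An axiom $A(\tau)\to\exists\alpha A(\alpha)$ is realized by $\Lambda\xi.u(\pr\tau\xi)$. Consider the rule that leads from $A(\alpha)\to C$ to $\exists\alpha A(\alpha)\to C$. A realizer of the premiss gives a functional taking each $\pr\alpha\xi$ with $\xi\in\rl{A(\alpha)}$ into $\rl C$. Apply it under $\D$, and then apply $r_C$.

\emph{$\DC$.} Let $\chi$ realize the hypothesis. Let $P$ consist of the triples $\pr\alpha{\pr\xi\zeta}$ with $\xi\in\rl{A(\alpha)}$. Let $R$ relate such a triple to $\pr\beta{\pr{\xi'}{\zeta'}}$ if $\zeta'\in\rl{B(\alpha,\beta)}$. The map sending the first triple to $(\chi|\alpha)|\xi$ satisfies the assumption of Lemma \ref{L:D}(iv). Given $\alpha$ and $\xi\in\rl{A(\alpha)}$, start from $\pr\alpha{\pr\xi{\underline0}}$. From an infinite $R$-chain that starts there, one reads off the required $\gamma$ and a realizer of its properties. Do so under $\D$. The validity of $\AC_{0,1}$ follows.

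\emph{$\AC_{1,0}$.} Let $\psi\in\rl{\forall\alpha\exists nA(\alpha,n)}$, and put $\varphi=\psi^0$. For each $\alpha$ we have $\psi|\alpha=\langle n\rangle\ast\xi$, where $\varphi:\alpha\mapsto n$ and $\xi\in\rl{A(\alpha,n)}$. A realizer of $\varphi:\alpha\mapsto n$ is found by search. So one computes a realizer $\eta$ of $\forall\alpha\exists n[\varphi:\alpha\mapsto n\wedge A(\alpha,n)]$. Take $u(\pr\varphi\eta)$.

\emph{$\BI$.} Let $\psi,\mu,\iota$ realize that $C$ is a bar, is monotone and is inductive, respectively. Call $s$ \emph{secured} if $s$ determines $(\psi|\alpha)(0)$ and this value $n$ is at most the length of $s$. This is decidable from $\psi$, and every sequence has a secured initial segment. By the recursion theorem, define a functional $F$ of $s,\psi,\mu,\iota$ as follows.
\begin{itemize}
\item If $s$ is secured, then $\psi|(s\ast\underline0)$ supplies a realizer of $C(\overline sn)$. Finitely many applications of $\mu$ turn it into $F(s)\in\rl{C(s)}$.
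\item Otherwise, $F(s)=\iota^s|\eta$, where $\eta(0)=0$ and $\eta^m=F(s\ast\langle m\rangle)$.
\end{itemize}
If $F(s)$ fails to be a realizer of $C(s)$, then $s$ is not secured and the same failure occurs at some $s\ast\langle m\rangle$. A failure at $\langle\,\rangle$ would thus give a sequence without a secured initial segment. So $F(\langle\,\rangle)\in\rl{C(\langle\,\rangle)}$.

\emph{$\MP$.} If the hypothesis has a realizer, then $\alpha(n)\ne0$ for some $n$. Search for it.

\emph{$\KS^-$.} Suppose $A$ has only number variables free. For each of the countably many assignments, choose a realizer of $A$ or of $\neg A$. This shows that $A\vee\neg A$ is valid, and that formula implies the instance of $\KS$.
\end{proof}

\section{The normal form and the hierarchy}\label{S:hier}

\subsection{Classical sets are represented positively}

\begin{definition}
A formula $A(\alpha)$ \emph{represents} $S\subseteq\N$ if $\rl{A(\alpha)}=\emptyset$ for all $\alpha\notin S$, and there is $\theta$ such that $\theta|\alpha\in\rl{A(\alpha)}$ for all $\alpha\in S$.
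\end{definition}

If $A$ and $B$ represent the same set, then $A\leftrightarrow B$ is valid. For every $A$, the formula $\neg A(\alpha)$ represents $\{\alpha\mid\rl{A(\alpha)}=\emptyset\}$.

\begin{lemma}\label{L:rep}
For each $n$ and each $S\in\Gamma_n$ there is a primitive recursive $\rho$ such that $K_n(\rho,\alpha)$ represents $S$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$, take the $\rho$ that defines $S$. A realizer is found by search.

Let $n$ be odd, and write $S=Un(T)$ with $T\in\Gamma_{n-1}$. Let $K_{n-1}(\rho,\cdot)$ represent $T$ by means of $\theta$. If $\alpha\in S$, then $\Lambda\gamma.\theta|\pr\alpha\gamma$ realizes $K_n(\rho,\alpha)$. Conversely, if $K_n(\rho,\alpha)$ has a realizer, then so has each $K_{n-1}(\rho,\pr\alpha\gamma)$, and $\alpha\in S$.

Let $n>0$ be even. Write $S=Ex(T)$ as in Lemma \ref{L:list}, and let $K_{n-1}(\rho,\cdot)$ represent $T$ by means of $\theta$. If $\alpha\in S$, then $T_\alpha$ is dense, so we may use the advice itself as the witness:
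\[\Lambda\gamma.\pr\gamma{\theta|\pr\alpha\gamma}\in\rl{K_n(\rho,\alpha)}.\]
If $\alpha\notin S$, then no $K_{n-1}(\rho,\pr\alpha\gamma)$ has a realizer, and $\rl{K_n(\rho,\alpha)}=\D(\emptyset)=\emptyset$.
\end{proof}

\subsection{Every definable set is projective}
J.~R.~Moschovakis \cite{jrm03} studied an extension of Kleene's system in which every relation is a projection of a $\neg\neg$-stable relation, and the stable relations reproduce the classical hierarchy. The next proof begins with a similar reduction. The new point is that, by Lemma \ref{L:rep}, the stable relations are themselves positively projective.

\begin{theorem}[Normal Form Theorem]\label{T:normal}
For each formula $A(\alpha)$ with no other free variables there are $n$ and a primitive recursive $\rho$ such that
\[\forall\alpha[A(\alpha)\leftrightarrow K_{n+1}(\rho,\alpha)]\]
is valid. One may take any odd $n$ such that $R:=\{\pr\alpha\xi\mid\xi\in\rl{A(\alpha)}\}$ is in $\Gamma_n$.
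\end{theorem}

\begin{proof}
Each clause of Definition \ref{D:real}, including the definition of $\D$, can be expressed in second-order arithmetic. So $R\in\Gamma_n$ for some odd $n$. Let $K_n(\rho,\cdot)$ represent $R$ by means of $\theta$. We have $\rl{K_{n+1}(\rho,\alpha)}=\D(Q)$, where
\[Q=\{\pr\xi\eta\mid\eta\in\rl{K_n(\rho,\pr\alpha\xi)}\}.\]
If $\xi\in\rl{A(\alpha)}$, then $u(\pr\xi{\theta|\pr\alpha\xi})\in\D(Q)$. This realizes one implication.

If $\pr\xi\eta\in Q$, then $\pr\alpha\xi\in R$, that is, $\xi\in\rl{A(\alpha)}$. So the first projection, applied under $\D$, takes $\D(Q)$ into $\D(\rl{A(\alpha)})$. Following it by $r_A$ realizes the other implication.
\end{proof}

Several free variables may be coded into one. Hence every formula is validly equivalent to a prenex formula, and every set definable with parameters is projective. Prenex normal forms are usually obtained from the principle of the excluded middle or from fragments of it, see \cite{fk}. Here they hold in a theory that refutes $\forall\alpha[\alpha=\underline0\vee\neg(\alpha=\underline0)]$.

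\subsection{The Projective Hierarchy Theorem}

\begin{lemma}\label{L:count}\hfill
\begin{enumerate}[\upshape(i)]
\item For odd $n$, the relation $\xi\in\rl{K_n(\beta,\alpha)}$ between $\xi,\beta,\alpha$ is in $\Gamma_n$.
\item For even $n\ge2$, the relation $\rl{K_n(\beta,\alpha)}\ne\emptyset$ between $\beta,\alpha$ is in $\Gamma_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $n=1$ the relation is a universal quantification over $\gamma$ of an arithmetical relation. Next, $\xi\in\rl{K_{n+2}(\beta,\alpha)}$ says that, for all $\gamma$ and $s$, there is $\varepsilon$ extending $s$ such that $(\xi|\gamma)|\varepsilon$ is defined and is a pair $\pr\delta\eta$ with $\eta\in\rl{K_n(\beta,\pr{\pr\alpha\gamma}\delta)}$. By the induction hypothesis this is in $\Gamma_{n+2}$.

(ii) By Lemma \ref{L:D}(i), the relation says $\exists\gamma\exists\eta[\eta\in\rl{K_{n-1}(\beta,\pr\alpha\gamma)}]$. Use (i).
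\end{proof}

\begin{theorem}[Projective Hierarchy Theorem]\label{T:hier}
The following are valid.
\begin{enumerate}[\upshape(i)]
\item For each even $n\ge2$: the complement of every $\bS^1_n$ set is $\bP^1_{n+1}$.
\item For each even $n\ge2$: the set $\{\alpha\mid\neg K_n(\alpha,\alpha)\}$ is $\bP^1_{n+1}$ and is not $\bS^1_n$.
\item For each $n\ge1$: $\neg(\K_{n+1}\subseteq\K_n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma \ref{L:count}(ii), the formula $\neg K_n(\alpha_I,\alpha_{II})$ represents a set in $\Gamma_{n+1}$. By Lemma \ref{L:rep}, some $K_{n+1}(\rho,\alpha)$ represents the same set. Hence
\[\forall\beta\forall\alpha[\neg K_n(\beta,\alpha)\leftrightarrow K_{n+1}(\rho,\pr\beta\alpha)]\]
is valid.

By Theorem \ref{T:sound}, we may derive the other two items intuitionistically.

(ii) The set is $\bP^1_{n+1}$ by the equivalence just displayed. If it had a $\bS^1_n$ code $\beta$, we would have $K_n(\beta,\beta)\leftrightarrow\neg K_n(\beta,\beta)$.

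(iii) For even $n$, use (ii). For odd $n$, the inclusion would imply $\K_{n+2}\subseteq\K_n\subseteq\K_{n+1}$ by Lemma \ref{L:chain}, contrary to (ii).
\end{proof}

\begin{corollary}\label{C:main}
$\BR+\DC+\MP+\KS^-$ is consistent with the set of all the statements in Theorems \ref{T:normal} and \ref{T:hier}. In particular, it proves no collapse of the projective hierarchy, and it does not prove $\AC_{1,1}$ for co-analytic relations.
\end{corollary}

\begin{proof}
All these statements are valid, and $0=1$ is not. For the last claim, see the end of Section \ref{S:second}.
\end{proof}

Together with Theorem \ref{T:analyticchoice}, this locates the boundary: $\BR+\DC$ proves continuous choice for analytic relations and does not prove it for co-analytic ones.

\subsubsection{A comment}
The principle that dense advice builds into the model is
\[\neg\neg\forall s\exists\alpha[s\sqsubset\alpha\wedge A(\alpha)]\to\exists\alpha\neg\neg A(\alpha).\]
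If its hypothesis has a realizer, then $\{\alpha\mid\rl{A(\alpha)}\ne\emptyset\}$ is dense, and $\Lambda\varepsilon.\pr\varepsilon{\underline0}$ realizes its conclusion.

The principle is classically true, and the creating subject also justifies it. Write its hypothesis as $\neg\neg H$, and let $\KS$ give $\beta$ with $H\leftrightarrow\exists n[\beta(n)\ne0]$. By $\AC_{0,1}$ there is $\gamma$ such that, whenever $\beta(n)\ne0$, the sequence $\gamma^n$ starts with $n$ zeros and satisfies $A$. Let $\alpha$ be zero until a first $n$ with $\beta(n)\ne0$ appears, and let it follow $\gamma^n$ from then on. Then $H\to A(\alpha)$, and therefore $\neg\neg H\to\neg\neg A(\alpha)$.

\section{Hierarchies of finite length}\label{S:finite}

The length of the hierarchy can be bounded by bounding the complexity of the sets of good advice. Fix an odd number $k$, and put $U_\pi:=\{\varepsilon\mid K_k(\pi,\varepsilon)\text{ is true}\}$. The relation $\varepsilon\in U_\pi$ is in $\Gamma_k$. For each $T\in\Gamma_k$, one computes from $\alpha$ a code $\pi$ with $U_\pi=T_\alpha$.

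\begin{definition}
$\D_k(P):=\{\pr\pi\varphi\mid U_\pi\text{ is dense and }\varphi\in(U_\pi\Rightarrow P)\}$. We write $\rl A_k$ for the set obtained from Definition \ref{D:real} with $\D_k$ in place of $\D$, and we speak of \emph{$k$-validity}.
\end{definition}

\begin{lemma}\label{L:Dk}\hfill
\begin{enumerate}[\upshape(i)]
\item Lemmas \ref{L:D} and \ref{L:absorb} and Theorem \ref{T:sound} hold for $\D_k$ and $k$-validity.
\item For each $n\le k+2$, given $\beta$ and $\alpha$, one computes an element of $\rl{K_n(\beta,\alpha)}_k$ from an element of $\rl{K_n(\beta,\alpha)}$, and conversely.
\item For every $n$, the relation $\xi\in\rl{K_n(\beta,\alpha)}_k$ is in $\Gamma_{k+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Keep the algorithms from the proof of Lemma \ref{L:D}, and accompany each by a code for a set of good advice. In the four items we use, respectively:
\begin{itemize}
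\item $\N$;
\item the set of $\varepsilon$ such that $\varepsilon_I\in U_\pi$, the sequence $\psi|(\varphi|\varepsilon_I)$ is defined and equals $\pr{\pi'}{\varphi'}$, and $\varepsilon_{II}\in U_{\pi'}$; the output is then $\varphi'|\varepsilon_{II}$;
\item the set of $\varepsilon$ such that $s\ast\varepsilon\in U_\pi$;
\item the set of $\varepsilon$ such that the recursion $\gamma^0=\xi$, $\psi|\gamma^n=\pr{\pi_n}{\varphi_n}$, $\gamma^{n+1}=\varphi_n|\varepsilon^n$ is everywhere defined and $\varepsilon^n\in U_{\pi_n}$ for all $n$.
\end{itemize}
These sets are dense by the arguments already given. They are $\Gamma_k$ in the data, so their codes can be computed. The proofs of Lemma \ref{L:absorb} and Theorem \ref{T:sound} use only Lemma \ref{L:D} about $\D$.

(ii) We use induction on $n$. The case $n=0$ and the odd steps are immediate. Let $n$ be even, so that $n-1\le k$, and put
\[Q=\{\pr\gamma\eta\mid\eta\in\rl{K_{n-1}(\beta,\pr\alpha\gamma)}\}.\]
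By Lemma \ref{L:count}(i), the set $\{\varepsilon\mid\varphi|\varepsilon\in Q\}$ is $\Gamma_k$ in $\varphi,\beta,\alpha$. Adding its code turns $\varphi\in\D(Q)$ into an element of $\D_k(Q)$. Dropping the code leads back. In both directions, translate the components $\eta$ by applying the induction hypothesis under $\D_k$.

(iii) We use induction on $n$. The odd steps add a universal quantifier. In an even step, `$U_\pi$ is dense' is in $\Gamma_{k+1}$. The remaining condition has the form $\forall\varepsilon[\varepsilon\in U_\pi\to\cdots]$ with conclusion in $\Gamma_{k+2}$, and so is in $\Gamma_{k+2}$.
\end{proof}

\begin{theorem}\label{T:finite}
For each even $n\ge2$, the theory $\BR+\DC+\MP+\KS^-$ is consistent with: all projective sets are $\bS^1_{n+2}$, and not all are $\bS^1_n$.
\end{theorem}

\begin{proof}
Put $k=n-1$. By Lemma \ref{L:Dk}(ii), Lemma \ref{L:rep} holds in the sense of $\D_k$ for all levels up to $k+2$, and so does Lemma \ref{L:count}(ii) for the level $k+1$. The proof of Theorem \ref{T:hier}(i),(ii) therefore shows that $\neg(\K_{n+1}\subseteq\K_n)$ is $k$-valid.

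For any $m$, apply the proof of Theorem \ref{T:normal} to $K_m(\alpha_I,\alpha_{II})$. The set $R$ is in $\Gamma_{k+2}$ by Lemma \ref{L:Dk}(iii), and so it is represented at that level. Hence $\K_m\subseteq\K_{k+3}=\bS^1_{n+2}$ is $k$-valid.
\end{proof}

\section{The creating subject}\label{S:ks}

Full $\KS$ and $\MP$ together imply the excluded middle, so $\KS$ fails in the preceding models. To accommodate it we use forcing over a category of spaces. This method is due to Fourman \cite{fourman} and to van der Hoeven and Moerdijk \cite{hm}. The verifications of $\KS$ and $\BI$ below follow those for the topological model \cite{jrm73}, and testing on small spaces recalls Johnstone's topos \cite{johnstone}. What keeps our hierarchy from collapsing is that the spaces are \emph{countable}, so that Lemma \ref{L:list}(ii) applies.

\subsection{Two forcing relations}
We treat two cases together. In the \emph{countable case}, a \emph{stage} is a countable Polish space. In the \emph{Polish case}, a stage is a zero-dimensional Polish space. The empty space is allowed. An \emph{arrow} is a continuous open map between stages.

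Every stage has a countable base of clopen sets, and every nonempty countable stage has an isolated point. Stages are closed under open subspaces, closed subspaces, finite products and countable sums. If $f:Y\to X$ and $g:Z\to X$ are arrows, then so are the projections of the fibre product $Y\times_XZ$, and the projection to $Z$ has image $g^{-1}(f(Y))$. We also use that a separable metrizable space is Polish if it is Polish after the removal of one point. Indeed, it is then a $G_\delta$ subset of its completion.

At stage $X$, number variables denote natural numbers and sequence variables denote continuous maps $X\to\N$. For an arrow $f:Y\to X$, we write $A^f$ for $A$ with its sequence parameters composed with $f$. We omit $f$ when it is an inclusion.

\begin{definition}
The relation $X\Vdash A$ is defined as follows.
\begin{enumerate}[\upshape(i)]
\item $X\Vdash t=t'$ if the equation holds at every point of $X$.
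\item $X\Vdash A\wedge B$ if $X\Vdash A$ and $X\Vdash B$.
\item $X\Vdash A\to B$ if, for each arrow $f:Y\to X$, $Y\Vdash A^f$ implies $Y\Vdash B^f$.
\item $X\Vdash\forall nA(n)$ if $X\Vdash A(n)$ for all $n$.
\item $X\Vdash\exists nA(n)$ if $X$ is covered by open sets each of which forces some $A(n)$.
\item $X\Vdash\forall\alpha A(\alpha)$ if $Y\Vdash A^f(\alpha)$ for each arrow $f:Y\to X$ and each continuous $\alpha:Y\to\N$.
\item $X\Vdash\exists\alpha A(\alpha)$ if $Y\Vdash A^f(\alpha)$ for some surjective arrow $f:Y\to X$ and some continuous $\alpha:Y\to\N$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{L:local}\hfill
\begin{enumerate}[\upshape(i)]
\item If $X\Vdash A$ and $f:Y\to X$ is an arrow, then $Y\Vdash A^f$.
\item If the images of the arrows $f_i:Y_i\to X$ cover $X$, and $Y_i\Vdash A^{f_i}$ for all $i$, then $X\Vdash A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both items are proved by induction on $A$.

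In (i), compose arrows for $\to$ and $\forall\alpha$, take preimages of the open sets for $\exists n$, and pull back the surjective arrow for $\exists\alpha$.

In (ii), we may assume that the family is countable. For $\to$ and $\forall\alpha$, given an arrow $Z\to X$, apply (i) and the induction hypothesis to the arrows $Z\times_XY_i\to Z$. For $\exists n$, take the images of the open sets involved. For $\exists\alpha$, take the sum of the witnessing stages. The other cases are immediate.
\end{proof}

Consequently there is, for each $A$ at stage $X$, a largest open set $\|A\|\subseteq X$ that forces $A$. For every arrow $f:Y\to X$,
\begin{equation}\label{E:open}
Y\Vdash A^f\quad\text{if and only if}\quad f(Y)\subseteq\|A\|.
\end{equation}
Lemma \ref{L:local} gives the usual soundness theorem for intuitionistic logic, see \cite[Chapter 15]{tvd}. Numerical terms denote locally constant functions, the defining equations hold pointwise, and induction holds by clause (iv). Only the empty stage forces $0=1$.

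\subsection{Brouwer's principles are forced}

\begin{theorem}\label{T:forced}
In both cases, every stage forces the axioms of $\BR+\KS$.
\end{theorem}

\begin{proof}
\emph{$\KS$.} Write $\|A\|$ as a union of clopen sets $C_n$. Let $\beta(x)(n)$ be $1$ if $x\in C_n$, and $0$ otherwise. Then $\|\exists n[\beta(n)\ne0]\|=\|A\|$. Now use (\ref{E:open}).

\smallskip
\emph{$\AC_{1,0}$.} Suppose $X\Vdash\forall\alpha\exists nA(\alpha,n)$. Fix a countable clopen base of $X$. For $U$ in this base, call $(U,s,n)$ \emph{good} if $Y\Vdash A^f(\alpha,n)$ for each arrow $f:Y\to U$ and each continuous $\alpha:Y\to\N$ whose values all extend $s$.

We claim that for all $x\in X$ and $\delta\in\N$ there is a good triple with $x\in U$ and $s\sqsubset\delta$. Suppose not. Let $U_0\supseteq U_1\supseteq\cdots$ be a neighbourhood base at $x$ taken from our base, and let $n_0,n_1,\ldots$ list each number infinitely often. For each $j$, choose $f_j:Y_j\to U_j$ and $\alpha_j$ showing that $(U_j,\overline\delta j,n_j)$ is not good.

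Let $Y$ be the disjoint union of $X$ and the $Y_j$. Give it the sum topology, except that the basic neighbourhoods of $x$ are the sets $U_j\cup\bigcup_{i\ge j}Y_i$. This space is Hausdorff, has a countable clopen base, and is Polish after the removal of $x$. So it is a stage. The identity of $X$ and the $f_j$ combine to an arrow $f:Y\to X$. The constant $\delta$ on $X$ and the $\alpha_j$ combine to a continuous map $\alpha:Y\to\N$. Some neighbourhood of $x$ in $Y$ forces $A^f(\alpha,n)$ for some $n$. It contains a $Y_j$ with $n_j=n$, contrary to the choice of $Y_j$. This proves the claim.

Enumerate the good triples as $(U'_i,s_i,n'_i)$. Define $\varphi(x)(t)=n'_i+1$ for the least $i\le\mathit{length}(t)$ such that $x\in U'_i$ and $s_i\sqsubseteq t$, and $\varphi(x)(t)=0$ if there is no such $i$. Then $\varphi:X\to\N$ is continuous.

Let $f:Y\to X$ be an arrow, let $\alpha:Y\to\N$ be continuous, and let $y\in Y$. By the claim, $\varphi(f(y)):\alpha(y)\mapsto n'_i$ for some $i$ with $f(y)\in U'_i$ and $s_i\sqsubset\alpha(y)$. These conditions persist on a neighbourhood of $y$, and that neighbourhood forces $A^f(\alpha,n'_i)$. So $\varphi$ is as required.

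\smallskip
\emph{$\BI$.} Suppose $X$ forces the three hypotheses, and put $O_s=\|C(s)\|$. Then $O_s\subseteq O_{s\ast\langle m\rangle}$, and every open set contained in $\bigcap_mO_{s\ast\langle m\rangle}$ is contained in $O_s$. Taking constant sequences, we also see that for all $x$ and $\delta$ there is $n$ with $x\in O_{\overline\delta n}$.

Assume $O_{\langle\,\rangle}\ne X$, and fix a complete metric. We build $s_j$ of length $j$ and clopen sets $V_j\not\subseteq O_{s_j}$, starting from $V_0=X$. Given these, there are $m$ and a point of $V_j$ outside $O_{s_j\ast\langle m\rangle}$. Put $s_{j+1}=s_j\ast\langle m\rangle$, and let $V_{j+1}\subseteq V_j$ be a clopen neighbourhood of that point of diameter at most $2^{-j}$. The $V_j$ shrink to a point $x$, and $x\in O_{s_n}$ for some $n$. Then $V_j\subseteq O_{s_n}\subseteq O_{s_j}$ for large $j$, a contradiction.

\smallskip
\emph{$\AC_{0,1}$.} Suppose $X\Vdash\forall n\exists\beta A(n,\beta)$. Choose surjective arrows $f_n:Y_n\to X$ and maps $\beta_n$ with $Y_n\Vdash A^{f_n}(n,\beta_n)$. Let $G$ be the formula $\exists\gamma\forall nA(n,\gamma^n)$.

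In the Polish case, the fibre product of all the $Y_n$ over $X$ is a stage, and its projections are surjective arrows. On it the $\beta_n$ combine to a witness for $G$.

In the countable case this product is too large. Assume $\|G\|\ne X$, and let $x$ be an isolated point of the closed set $X\setminus\|G\|$. Passing to a clopen neighbourhood of $x$, we may assume $\|G\|=X\setminus\{x\}$. We shall show that $X\Vdash G$, which is a contradiction.

Choose an isolated point $a_n$ of the fibre $f_n^{-1}(x)$, and remove the rest of this fibre from $Y_n$. The removed set is closed, so $f_n$ remains a surjective arrow. Let $X=U_0\supseteq U_1\supseteq\cdots$ be a clopen neighbourhood base at $x$, and put $V_j=U_j\setminus U_{j+1}$. As $V_j\Vdash G$, there are a surjective arrow $Z_j\to V_j$ and a map $\zeta_j$ on $Z_j$ that witness this. Define
\[W_j=Z_j\times_XY_0\times_X\cdots\times_XY_j,\qquad W_{\ge n}=\{\infty\}\cup\bigsqcup_{j\ge n}W_j,\qquad W=W_{\ge0}.\]
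Let $p_n:W_{\ge n}\to Y_n$ be the projection on each $W_j$, and put $p_n(\infty)=a_n$. Make each $W_j$ an open subspace of $W$. As basic neighbourhoods of $\infty$ take the sets
\[N=\{w\in W_{\ge m}\mid p_i(w)\in O_i\text{ for all }i\le m\},\]
where $O_i$ is a basic clopen neighbourhood of $a_i$. Then $W$ is countable and Hausdorff, has a countable clopen base, and is Polish after the removal of $\infty$. So it is a stage.

Each $p_n$ is continuous, and is open on each $W_j$. To see that it is open at $\infty$, let $N$ be as above with $m\ge n$. Then $p_n(N)$ contains the neighbourhood
\[\{y\in O_n\mid f_n(y)\in U_m\cap\textstyle\bigcap_{i\le m}f_i(O_i)\}\]
of $a_n$. Indeed, a point $y$ of this set is either $a_n$, or lies over some $V_j$ with $j\ge m$. In the latter case it can be completed to a point of $W_j\cap N$, by the displayed condition and the surjectivity of the remaining arrows.

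Thus $f:=f_0\circ p_0$ is a surjective arrow from $W$ to $X$, and $f=f_n\circ p_n$ on $W_{\ge n}$. Define $\gamma^n$ to be $\beta_n\circ p_n$ on $W_{\ge n}$, and to be the pullback of $(\zeta_j)^n$ on each of the finitely many $W_j$ with $j<n$. Then $\gamma$ is continuous, and $W\Vdash A^f(n,\gamma^n)$ for all $n$ by Lemma \ref{L:local}. So $X\Vdash G$.
\end{proof}

\subsection{The collapse is independent of $\BR+\KS$}

\begin{lemma}\label{L:pointwise}
In the countable case, for each $n$ and each $S\in\Gamma_n$ there is a primitive recursive $\rho$ such that, for all stages $X$ and all continuous $\alpha:X\to\N$,
\[X\Vdash K_n(\rho,\alpha)\quad\text{if and only if}\quad\alpha(X)\subseteq S.\]
\end{lemma}

\begin{proof}
We use induction on $n$. The case $n=0$ follows from the continuity of $\alpha$.

Let $n$ be odd and $S=Un(T)$ with $T\in\Gamma_{n-1}$. Take the $\rho$ belonging to $T$. If $\alpha(X)\subseteq S$, then every map $\pr{\alpha\circ f}\gamma$ has its values in $T$. For the converse, use constant maps $\gamma$.

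Let $n>0$ be even. Write $S=Ex(T)$ as in Lemma \ref{L:list}, and take the $\rho$ belonging to $T$. If $X\Vdash K_n(\rho,\alpha)$, then $\alpha(X)\subseteq S$, because the witnessing arrow is surjective. If $\alpha(X)\subseteq S$, then $\alpha(X)$ is a countable subset of $S$, and Lemma \ref{L:list}(ii) provides a constant witness $\gamma$.
\end{proof}

\begin{theorem}\label{T:ks}\hfill
\begin{enumerate}[\upshape(i)]
\item $\BR+\KS$ is consistent with the set of all statements $\neg(\K_{n+1}\subseteq\K_n)$, $n\ge1$.
\item $\BR+\KS$ is consistent with $\AC_{1,1}$ for co-analytic relations, and therefore with the statement that every projective set is $\bS^1_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We use the countable case. Let $1$ be the one-point stage, and put
\[S=\{\alpha\mid\text{not }1\Vdash K_n(\alpha,\alpha)\}.\]
Up to homeomorphism, a stage is a subset of $\omega$ with a complete metric. So stages, open sets, arrows and continuous maps into $\N$ are coded by elements of $\N$, and forcing for a fixed formula is definable in second-order arithmetic. Hence $S\in\Gamma_m$ for some $m$. Let $\rho$ be given by Lemma \ref{L:pointwise}.

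Suppose that a nonempty stage forces $\K_{n+1}\subseteq\K_n$. By Lemma \ref{L:chain}, it forces $\K_m\subseteq\K_n$. So there are a nonempty stage $Y$ and a continuous $\beta:Y\to\N$ with
\[Y\Vdash\forall\alpha[K_m(\rho,\alpha)\leftrightarrow K_n(\beta,\alpha)].\]
Restrict to an isolated point $y$ of $Y$, and substitute $\delta:=\beta(y)$ for $\alpha$. We find that $\delta\in S$ if and only if $1\Vdash K_n(\delta,\delta)$. This contradicts the definition of $S$. So every stage forces $\neg(\K_{n+1}\subseteq\K_n)$.

(ii) We use the Polish case. As in the first two steps of Lemma \ref{L:pointwise}, a formula $K_1(\beta,\alpha)$ is forced if and only if it is true at every point. The same holds for the formula $\varphi|\alpha=\delta$.

Suppose $X\Vdash\forall\alpha\exists\delta K_1(\beta,\pr\alpha\delta)$. Apply this to the arrow $X\times\N\to X$, with the second projection as $\alpha$. We obtain a surjective arrow $g:Y\to X\times\N$ and a witness $\delta$ on $Y$. By Michael's selection theorem \cite{michael}, a continuous open surjection from a Polish space onto a zero-dimensional Polish space has a continuous section. Composing $\delta$ with a section of $g$ gives a continuous $F:X\times\N\to\N$ such that $K_1(\beta(x),\pr\alpha{F(x,\alpha)})$ is true for all $x,\alpha$.

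For each $i$, cover $X\times\N$ by countably many basic clopen boxes on which the $i$-th value of $F$ is constant. From this cover define $\varphi^i$ as in the verification of $\AC_{1,0}$. This gives a continuous $\varphi:X\to\N$ with $\varphi(x)|\alpha=F(x,\alpha)$. For any arrow $f:Z\to X$ and any continuous $\alpha:Z\to\N$, the map $z\mapsto F(f(z),\alpha(z))$ is then a witness. So
\[X\Vdash\forall\alpha\exists\delta[\varphi|\alpha=\delta\wedge K_1(\beta,\pr\alpha\delta)].\]
The collapse follows by Veldman's argument, see the end of Section \ref{S:second}.
\end{proof}

\subsubsection{A remaining question}
Corollary \ref{C:main} gives an infinite hierarchy with $\DC$ but without full $\KS$. Theorem \ref{T:ks}(i) gives one with full $\KS$, but there we have verified only countable choice. We do not know whether $\BR+\KS+\DC$ proves the collapse.

\end{document}
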